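# Jeśmanowicz' conjecture for all multiples of almost every Pythagorean triple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeśmanowicz conjectured that, for a primitive Pythagorean triple $(a,b,c)$ and any positive integer $k$, the equation $(ka)^x+(kb)^y=(kc)^z$ has only the solution $(2,2,2)$. We prove this, for all $k$ at once, for all but $O((\log X)^{15})$ of the primitive triples with $c\le X$. We also prove it for all $k$ whenever the ratio of the legs exceeds $\exp(K(\log c)^{5/6})$, where $K$ is an effective absolute constant.

## 1. Introduction

The subject of this paper is the equation
$$(ka)^x+(kb)^y=(kc)^z \tag{1.1}$$
in positive integers $x,y,z$, where $k\ge1$ and $a,b,c$ are coprime positive integers with $a^2+b^2=c^2$. Either leg may be the even one. Jeśmanowicz [J] conjectured in 1956 that $(2,2,2)$ is the only solution. We call any other solution *exceptional*, and we call $(a,b,c)$ exceptional if (1.1) has an exceptional solution for at least one $k$.

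Most of the literature, which is surveyed in [LSS, Section 2], takes $k=1$. In that case Lu [Lu] proved the conjecture for the triples $(4n^2-1,4n,4n^2+1)$, and Dem'janenko [D] proved it for $(2n+1,2n^2+2n,2n^2+2n+1)$. Later results impose congruence conditions, often combined with linear forms in logarithms (e.g., [Le2]).

The study of $k>1$ began with Deng and Cohen [DC]. The results covering all $k$ concern individual triples or very sparse families, such as $(4^j-1,2^{j+1},4^j+1)$ (see [Mi] and [LSS, Section 2.2]). They generally start from the following theorem of Le, which we give in the form obtained by Yang and Fu.

**Theorem A** ([Le1]; see [LSS, Section 2.2]). *If $k>1$, then every exceptional solution of (1.1) satisfies $x<z<y$ or $y<z<x$.*

We include a proof, since we need its notation and its analogue for $k=1$. Let $(x,y,z)$ be exceptional, with $k\ge1$. We have $a,b\ge3$, $\min(a,b)^2>c$, and $\max(a,b)>c/\sqrt2$.

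If $z\ge\max(x,y,2)$, the left side of (1.1) is less than the right side. Also $(1,1,1)$ is not a solution. So, interchanging the legs if necessary, we may take $y\ge x$ and $y>z$. Then $b^y<c^z$, which gives $y<2z$.

Suppose $x=z$. Then $b^y$ divides $c^z-a^z$. For each prime $p\mid b$ we have $\operatorname{ord}_p(c^{2z}-a^{2z})=\operatorname{ord}_p(b^2z)$, so $b^{y-2}\le z<y$. This forces $y=2$, $z=1$ and $b^2\mid c-a$, which is impossible.

Suppose $x>z$, so that $k^{x-z}(a^x+k^{y-x}b^y)=c^z$. If $x=y$, then every prime factor of $a^x+b^x$ divides $a^4-b^4$. This contradicts Zsigmondy's theorem when $x\ge3$, while $x=2$ gives $kc^2=c$. Hence $x<y$. Every prime factor of $k$ divides $c$, so $a^x+k^{y-x}b^y=c_2^z$, where $c_2$ is the part of $c$ prime to $k$. Thus $c_2>\max(a,b)>c/2$, giving $c_2=c$ and $k=1$. Since $\max(a,b)^{z+1}<c^z$, we obtain
$$k=1,\qquad z<x<y,\qquad c<2^{(z+1)/2}. \tag{1.2}$$

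Suppose finally that $x<z$, and put $g=z-x$, $h=y-z$. Then $a^x=k^g(c^z-k^hb^y)$. Every prime factor of $k$ divides $a$, so the two factors on the right are coprime. Hence $a=a_1a_2$ with $\gcd(a_1,a_2)=1$ and
$$x<z<y<2z,\qquad a_1^x=k^g,\qquad a_2^x+k^hb^y=c^z. \tag{1.3}$$
This proves Theorem A. Note that in (1.3) the numbers $a_1$ and $k$ are powers of a single divisor $s$ of $a$, with $k=s^{x/\gcd(x,g)}$.

We will show that, for fixed exponents as in (1.3), the points $(ka,kb,kc)$ lie on an irreducible curve to which Runge's method applies. This limits their number and forces $z$ to be large when $c$ is large. We then compare an exceptional solution with the relation $a^2+b^2=c^2$ by the method of Thue and Siegel. The comparison shows that the legs have nearly equal logarithms and that $a_2^x$ is much smaller than $c^z$. These steps give the following two results.

**Theorem 1.** *The number of exceptional primitive triples with $c\le X$ is $O((\log X)^{15})$.*

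(The number of all primitive triples with $c\le X$ is asymptotic to $X/2\pi$.)

**Theorem 2.** *There is an effectively computable absolute constant $K$ with the following property. If*
$$\frac{\max(a,b)}{\min(a,b)}>\exp\left(K(\log c)^{5/6}\right),$$
*then for every $k\ge1$ the only solution of (1.1) is $(2,2,2)$.*

Theorem 2 extends the theorems of Lu and Dem'janenko to all multiples, for all $n$ beyond an effective bound. To our knowledge, the conjecture for all $k$ was not previously known for all large members of either family, nor for any set of triples of positive density. We do not prove the full conjecture; what remains is described in Section 3.

## 2. Proof of Theorems 1 and 2

In this section all implied constants are absolute and effective. We write $g=z-x$, $h=y-z$, $L=\log c$, and we use the identity
$$xh+yg=z(g+h). \tag{2.1}$$
We rely on four published results.

**(S)** Siegel's lemma [BG, Lemma 2.9.1]. A system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $H$, has a nonzero integer solution bounded by $(NH)^{M/(N-M)}$.

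**(R)** Roth's lemma in two variables [BG, Lemma 6.3.7]. Let $P\ne0$ be an integer polynomial with partial degrees at most $d_1,d_2$ and coefficients bounded by $H$. Let $\xi_1,\xi_2$ be rational numbers of logarithmic heights $h_1,h_2$, and let $0<\varepsilon\le1/2$. Suppose that $d_2/d_1\le\varepsilon$ and
$$\min(d_1h_1,d_2h_2)\ge\varepsilon^{-1}(\log H+8d_1).$$
Then $\partial_1^{i_1}\partial_2^{i_2}P(\xi_1,\xi_2)\neq0$ for some $i_1,i_2$ with $i_1/d_1+i_2/d_2\le4\sqrt\varepsilon$.

**(C)** [CCDN, Theorem 3]. An integral curve of degree $d$ in $\mathbb A^3_{\mathbb Q}$ has $O(d^3H^{1/d}(\log H+d))$ integer points with coordinates bounded by $H$.

**(M)** Matveev's theorem [Ma]. Let $\gamma_1,\dots,\gamma_r\ge2$ be integers with $r\le3$, and let $e_1,\dots,e_r$ be integers with $\prod\gamma_i^{e_i}\ne1$. Then
$$-\log\left|\prod\gamma_i^{e_i}-1\right|\le O\left((1+\log\max|e_i|)\prod\log\gamma_i\right).$$

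The proof uses three lemmas. In the first two we fix $1\le x<z<y<2z$ and let $\mathcal C\subset\mathbb A^3$ be defined by
$$A^2+B^2=C^2,\qquad A^x+B^y=C^z. \tag{2.2}$$
Lemma 1 compares branch points, as in Fried's work [F] on polynomials with separated variables.

**Lemma 1.** *The curve $\mathcal C$ is reduced and irreducible over $\mathbb C$, of degree $2y$. The monomials $A^eB^jC^l$ with $e\le1$ and $j<y$ form a basis of its coordinate ring over $\mathbb Z$.*

*Proof.* In the graded lexicographic order, the equations (2.2) have the coprime leading terms $A^2$ and $B^y$. This gives the basis and the degree. As $\mathcal C$ is a complete intersection, it has no isolated or embedded points. Only finitely many of its points have $A+C=0$. At the others we may write
$$(A,B,C)=\lambda(1-w^2,\,2w,\,1+w^2),\qquad \lambda\ne0.$$
It therefore suffices to prove that
$$(2w)^y\lambda^{g+h}-(1+w^2)^z\lambda^g+(1-w^2)^x \tag{2.3}$$
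is irreducible over $\mathbb C(w)$, its coefficients being coprime.

Let $\mathcal K=\mathbb C(w,\tau)$, where $\tau^h=(1+w^2)^z/(2w)^y$. The substitution $\lambda=\tau Z$ turns (2.3) into a multiple of $f(Z)-r$, where
$$f(Z)=Z^g(1-Z^h),\qquad r=\frac{(1-w^2)^x}{(1+w^2)^z\tau^g}.$$
We show that $f(Z)-r$ is irreducible over $\mathcal K$. Let $\Omega$ be its splitting field over $\mathbb C(r)$, and put
$$\mu(p,q)=\frac{p^pq^q}{(p+q)^{p+q}}=\max_{0\le t\le1}t^p(1-t)^q.$$
At a nonzero critical point of $f$ we have $Z^h=g/(g+h)$. So every branch point $r_0\in\mathbb C^*$ of $\Omega/\mathbb C(r)$ satisfies $r_0^{2h}=\mu(2g,2h)$.

With $w=\tan(\varphi/2)$, (2.1) gives $r^h=(\sin\varphi)^{yg}(\cos\varphi)^{xh}$. At a place of $\mathcal K$ where $r\ne0,\infty$, we have $w\notin\{0,\infty,\pm1,\pm i\}$, so $\varphi$ is a local coordinate. There $dr$ vanishes only if $\sin^2\varphi=yg/(xh+yg)$. So every branch point $r_0\in\mathbb C^*$ of $\mathcal K/\mathbb C(r)$ satisfies $r_0^{2h}=\mu(yg,xh)$.

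These two values are different. If $x\ge2$, then $\mu(yg,xh)<\mu(2g,2h)$, because $y>2$. If $x=1$, then $g=z-1$ and $g+h=y-1$. Choose a prime $p$ with $\operatorname{ord}_py>\operatorname{ord}_pz$. Then $p\nmid y-1$ and $\operatorname{ord}_ph=\operatorname{ord}_pz$, so equality of the two values would give
$$yg(\operatorname{ord}_py-\operatorname{ord}_pz)+(y-2)g\operatorname{ord}_pg=2h\operatorname{ord}_pz .$$
The left side is at least $y(z-1)$. The right side is smaller, since $2h<y$ and $\operatorname{ord}_pz\le z-1$.

Thus $\Omega\cap\mathcal K$ is unramified over $\mathbb C(r)$ outside $0$ and $\infty$, and so it equals $\mathbb C(r^{1/d})$ for some $d$. The polynomial $T^d-f(Z)$ is irreducible in $\mathbb C[T,Z]$, by Eisenstein's criterion at $Z=1$. Hence $\operatorname{Gal}(\Omega\mathcal K/\mathcal K)=\operatorname{Gal}(\Omega/\Omega\cap\mathcal K)$ is transitive on the roots of $f(Z)-r$. ∎

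Lemma 2 is an application of Runge's method [R], made quantitative by Siegel's lemma as in [W].

**Lemma 2.** *The system (2.2) has $O(y^4)$ solutions in positive integers, and each of them satisfies $\log C\ll y^3$.*

*Proof.* Note that $y\ge3$. For $|t|\le1/2$ and $|\omega-1|\le1/y$, define, with principal branches,
$$\Phi(t,\omega)=\left(1-t^{yg}(1-t^{2h}\omega^2)^{x/2}\right)^{1/y}.$$
Here $|t^{2h}\omega^2|\le4/9$ and $|t^{yg}(1-t^{2h}\omega^2)^{x/2}|\le(13/36)^{y/2}<1/4$, so $|\Phi-1|<1/(2y)$. By Rouché's theorem, the equation $\omega=\Phi(t,\omega)$ has exactly one root $\omega(t)$ in this disc, and this root is holomorphic in $t$. Put $\psi(t)=(1-t^{2h}\omega(t)^2)^{1/2}$.

Let $(A,B,C)$ be a positive solution with $C\ge2^y$, and let $t=C^{-1/y}$. Then $(Bt^z)^y=1-A^x/C^z$ lies between $1-2^{-y}$ and $1$, and $Bt^z=\Phi(t,Bt^z)$. Therefore
$$(A,B,C)=(t^{-y}\psi(t),\ t^{-z}\omega(t),\ t^{-y}). \tag{2.4}$$

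The series $(1-4T)^{1/2}$ and $(1-y^2T)^{1/y}$ have integer coefficients. By iteration, $\omega$ and $\psi$ are power series in $t^{2h}/4$ and $t^{yg}/y^2$ with integer coefficients. So the coefficient of $t^n$ in $\psi^e\omega^j$ has denominator dividing $2^ny^{2\lfloor n/y\rfloor}\le5^n$. If $e\le1$ and $j<y$, then $|\psi^e\omega^j|\le6$ on $|t|\le1/2$, so this coefficient has absolute value at most $6\cdot2^n$.

Let $F$ be an integer combination of the monomials $A^eB^jC^l$ with
$$e\le1,\qquad j<y,\qquad ey+jz+ly\le4y^2 .$$
The number of these monomials lies between $6y^2$ and $10y^2$, and each has degree at most $8y$. We require the holomorphic function
$$t^{4y^2}F(t^{-y}\psi,\,t^{-z}\omega,\,t^{-y})$$
to vanish to order $5y^2$ at $t=0$. By (S), there is such an $F\neq0$ with coefficients bounded by $\exp(O(y^2))$. Schwarz's lemma and (2.4) now give
$$|F(A,B,C)|\le(K_0t)^{y^2},$$
with an absolute constant $K_0\ge2$. Hence $F$ vanishes at every positive integer solution with $C>K_0^y$.

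By Lemma 1, $F$ does not vanish identically on $\mathcal C$, so by Bézout's theorem it has at most $16y^2$ zeros there. By (C), with $d=2y$ and $H=K_0^y$, there are $O(y^4)$ positive solutions with $C\le K_0^y$. This proves the first assertion.

The coordinate ring is free of rank $2y$ over $\mathbb Z[C]$. The norm of $F$ is a nonzero polynomial $Q\in\mathbb Z[C]$. Its value at a complex number is the product of the values of $F$ at the $2y$ points above that number, counted with multiplicity.

At points of $\mathcal C$ with $|C|=1$ we have $|B|\le y$, for otherwise (2.2) would give $|B|^y\le1+2|B|^{y-2}$. So also $|A|\le2y$. Hence $|Q|\le\exp(O(y^3))$ on the unit circle, and the same bound holds for the coefficients and the roots of $Q$. Every positive integer solution has $C\le K_0^y$ or $Q(C)=0$, so the second assertion follows. ∎

For Lemma 3 we take an exceptional solution, arranged so that (1.2) or (1.3) holds. In case (1.2) we put $a_1=s=1$ and $a_2=a$. In both cases the integers
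$$U=a_2^x,\qquad V=k^hb^y$$
are coprime and have sum $c^z$. Define real numbers in $[0,1]$ by
$$a_1=c^{\alpha_1},\qquad a_2=c^{\alpha_2},\qquad b=c^{\beta},\qquad \min(a,b)=c^{1-\eta},$$
$$U=c^{zu},\qquad b^y=c^{zv},\qquad k^h=c^{z\kappa},\qquad \min(U,V)=c^{z(1-\zeta)},$$
and put
$$S=1+\beta v+\alpha_2u+\alpha_1\kappa+2\eta\zeta .$$

The lemma is a form of the Thue–Siegel principle (see [B]). Two solutions of a unit equation are compared in a related way in [BS]. The factor $2$ in the last term of $S$ comes from working on the conic $a^2+b^2=c^2$, and it is essential for Theorem 2.

**Lemma 3.** $S\le2+O(z^{-1/2}+L^{-1/3})$.

*Proof.* Write $S=2+6\gamma$, and suppose that
$$\gamma\ge K_1(z^{-1/2}+L^{-1/3}) \tag{2.5}$$
with $K_1$ a sufficiently large absolute constant. Since $\eta<1/2$, we have $S\le5$ and $\gamma\le1/2$. The number $\rho=(2/S)^{3/4}<1$ therefore satisfies
$$\rho S\ge2+\gamma,\qquad \rho^2S\le2-\gamma .$$

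Let $n/m$ be $b/(a+c)$ in lowest terms. Then $(m^2-n^2,2mn,m^2+n^2)$ equals $(a,b,c)$ or $(2a,2b,2c)$, and $c/2<m^2<2c$. Let $\ell(M,N)$ be $N$ if $b<a$, and $M-N$ if $a<b$. In either case
$$0<\ell(m,n)/m\le2c^{-\eta}. \tag{2.6}$$

We use polynomials that are homogeneous in $M,N$ and in $X,Y$, and we evaluate them at $(m,n;U,V)$. Consider the following data.

| $i$ | $P_i$ | $\Lambda_i$ | $p_i$ | $q_i$ |
|---|---|---|---|---|
| 1 | $M^2+N^2$ | $X+Y$ | $1$ | $1$ |
| 2 | $MN$ | $Y$ | $\beta$ | $v$ |
| 3 | $M^2-N^2$ | $X$ | $\alpha_2$ | $u$ |
| 4 | $M^2-N^2$ | $Y$ | $\alpha_1$ | $\kappa$ |
| 5 | $\ell$ | $X$ if $U<V$, otherwise $Y$ | $\eta$ | $\zeta$ |

Put $\sigma_i=2p_iq_i/\deg P_i$, so that $\sum\sigma_i=S$. Let $\Lambda_i'=X$ if $\Lambda_i=Y$, and $\Lambda_i'=Y$ otherwise. For a nonzero polynomial $G$ of degree $d'$ in $X,Y$, write
$$G=\sum_jG_j(M,N)\,\Lambda_i^j\,\Lambda_i'^{\,d'-j},\qquad \nu_i(G)=\min_{G_j\ne0}(p_ie_j+q_izj), \tag{2.7}$$
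where $P_i^{e_j}$ is the highest power of $P_i$ dividing $G_j$. Applying $\partial/\partial N$ lowers $\nu_i$ by at most $1$, and applying $\partial/\partial X$ lowers it by at most $z$.

Let $d=\lceil60/\gamma\rceil$. We seek $F\ne0$ of degrees $2zd$ in $M,N$ and $d$ in $X,Y$ such that
$$\nu_i(F)\ge\rho\sigma_izd\qquad(1\le i\le5).$$
If $\sigma_i=0$, the $i$-th condition is empty. Otherwise it asks that each $F_j$ vanish to a prescribed order at the zeros of $P_i$, which lie among $0,\infty,\pm1,\pm\sqrt{-1}$. We take Taylor coefficients at these zeros, separating real and imaginary parts at $\sqrt{-1}$. This gives linear equations with integer coefficients bounded by $\exp(O(zd))$. Their number is at most
$$\deg P_i\sum_{j=0}^d\max\left(0,\left\lceil\frac{\rho\sigma_izd-q_izj}{p_i}\right\rceil\right)\le\rho^2\sigma_izd^2+6zd .$$
In all there are at most $(2-\gamma/2)zd^2$ equations in more than $2zd^2$ unknowns. By (S), there is a solution $F$ with integer coefficients bounded by $\exp(O(zd/\gamma))$.

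We apply (R) to $F(1,N;X,1)$ at $(n/m,U/V)$, with $d_1=2zd$, $d_2=d$ and $\varepsilon=(\gamma/80)^2$. Both $d_1h_1$ and $d_2h_2$ are at least $zd(L-\log2)$. By (2.5), $z\ge K_1^2\gamma^{-2}$ and $L\ge K_1^3\gamma^{-3}$, so the hypotheses of (R) hold. We obtain
$$G=\frac{\partial_N^{i_1}\partial_X^{i_2}F}{i_1!\,i_2!},\qquad i_1+zi_2\le\frac{\gamma zd}{10},$$
such that $\Delta=G(m,n;U,V)$ is not zero. The coefficients of $G$ are integers bounded by $\exp(O(zd/\gamma))$, and
$$\sum_{i=1}^5\nu_i(G)\ge(2+\gamma/2)zd . \tag{2.8}$$

By Gauss's lemma, the quotients $G_j/P_i^{e_j}$ in (2.7) have integer coefficients. For $i=1,2,3,4$ respectively, the value of the $j$-th term of (2.7), multiplied by $2^{zd}$, is therefore divisible by
$$c^{e_j+zj},\qquad b^{e_j+yj},\qquad a_2^{e_j+xj},\qquad a_1^{e_j}k^{hj}.$$
Each of these equals $c^{p_ie_j+q_izj}$, and they are powers of the pairwise coprime integers $c,b,a_2,s$. Since $\Delta\neq0$, it follows that
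$$2^{zd}|\Delta|\ge c^{\nu_1(G)+\nu_2(G)+\nu_3(G)+\nu_4(G)}.$$
On the other hand, expanding $G$ in monomials in $M,\ell,X,Y$ and using (2.6), we find
$$|\Delta|\le\exp(O(zd/\gamma))\,c^{2zd-\nu_5(G)}.$$
Together with (2.8), these two estimates give $L\ll\gamma^{-2}$. This contradicts $L\ge K_1^3\gamma^{-3}$ when $K_1$ is large. ∎

We can now prove the theorems. Bounded values of $c$ affect only the constants, so let $(x,y,z)$ be an exceptional solution with $c$ sufficiently large. By (1.2), or by Lemma 2 applied to $(ka,kb,kc)$, we have $z\gg L^{1/3}$. Lemma 3 then gives
$$S\le2+O(L^{-1/6}). \tag{2.9}$$
We also have $v\ge\beta>1/2$ and $\alpha_1+\alpha_2>1/2$, while the larger of $\beta$ and $\alpha_1+\alpha_2$ is $1+O(1/L)$.

In case (1.2) we have $u\ge\alpha_2$, so that
$$S\ge1+\beta^2+\alpha_2^2\ge9/4+O(1/L),$$
contrary to (2.9). Hence (1.3) holds, and $\alpha_2\ge u$. If $U\ge V$, then $u=1+O(1/L)$, and again $S\ge9/4+O(1/L)$. So $U<V$, which gives
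$$\zeta=1-u,\qquad v+\kappa=1+O(1/L). \tag{2.10}$$
We claim that
$$u\le3/4\qquad\text{and}\qquad\eta\ll L^{-1/6}. \tag{2.11}$$

If $b>a$, then $\beta v=1+O(1/L)$. Hence $S\ge2+u^2+2\eta(1-u)+O(1/L)$, and (2.11) follows from (2.9).

If $a>b$, then $\eta=1-\beta$ and $\alpha_2=1-\alpha_1+O(1/L)$. Substituting these and (2.10) into $S$, we get
$$S=2+(\beta-\alpha_1)(u-\kappa)+\eta(1-u)+O(1/L). \tag{2.12}$$
Suppose $u>3/4$. Then $\alpha_1\le1-\alpha_2<1/4$ and $\kappa\le1-v<1/2$. So $(\beta-\alpha_1)(u-\kappa)>1/16$, contrary to (2.9). Thus $u\le3/4$.

Next, (1.3) gives $u=x\alpha_2/z$, $v=y\beta/z$ and $\kappa=xh\alpha_1/(gz)$. By (2.10) and (2.1),
$$\frac yz(\beta-\alpha_1)=1-\frac{xh+yg}{gz}\,\alpha_1+O(1/L)=\alpha_2-\frac hg\,\alpha_1+O(1/L).$$
Multiplying by $x/z<1$, we obtain
$$u-\kappa=\frac{xy}{z^2}(\beta-\alpha_1)+O(1/L).$$
Hence $(\beta-\alpha_1)(u-\kappa)\ge-O(1/L)$, and (2.12) gives $S\ge2+\eta/4+O(1/L)$. With (2.9), this completes the proof of (2.11).

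The ratio of the legs is less than $c^\eta$, which by (2.11) is at most $\exp(O(L^{5/6}))$. This proves Theorem 2.

By (2.11) we also have
$$0<1-k^hb^yc^{-z}=Uc^{-z}\le c^{-z/4}.$$
Here $k^h$ is a power of $s$ with exponent at most $y^2$, and $s<c$. We apply (M) to $s,b,c$, omitting $s$ if $k=1$. This gives $zL\ll L^3\log y$. Since $y<2z$, it follows that
$$y\ll L^2\log L. \tag{2.13}$$

So the exceptional solutions with $c$ large and $c\le X$ have $x<z<y\le y_0$, where $y_0\ll(\log X)^2\log\log X$. There are at most $y_0^3$ such sets of exponents. By Lemma 2, each accounts for $O(y_0^4)$ points $(ka,kb,kc)$, and each point determines its primitive triple. The total is $O(y_0^7)=O((\log X)^{15})$, which proves Theorem 1. ∎

## 3. Cases left open

The proof shows that an exceptional solution with $c$ large, if there is one, must satisfy (1.3) after a possible interchange of the legs. By Lemma 2, (2.11) and (2.13), it must also satisfy
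$$(\log kc)^{1/3}\ll z\ll(\log c)^2\log\log c,\qquad \frac yz=1+O\left((\log c)^{-1/6}\right).$$

We have not shown that there are only finitely many such solutions. The inequality of Lemma 3 gives no contradiction when $\eta$ and $\alpha_2$ are both very small, since $S$ is then close to $2$. This is the case in which the legs have nearly equal logarithms and one leg is composed almost entirely of primes dividing $k$.

We have also not computed the constant $K$. For the families of Lu and Dem'janenko, Theorem 2 therefore leaves finitely many values of $n$ undecided.

## References

[B] E. Bombieri, On the Thue–Siegel–Dyson theorem, *Acta Math.* 148 (1982), 255–296.

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[BS] F. Beukers and H. P. Schlickewei, The equation $x+y=1$ in finitely generated groups, *Acta Arith.* 78 (1996), 189–199.

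[CCDN] W. Castryck, R. Cluckers, P. Dittmann and K. H. Nguyen, The dimension growth conjecture, polynomial in the degree and without logarithmic factors, *Algebra Number Theory* 14 (2020), 2261–2294.

[D] V. A. Dem'janenko, On Jeśmanowicz' problem for Pythagorean numbers, *Izv. Vysš. Učebn. Zaved. Mat.* 48 (1965), 52–56.

[DC] M.-J. Deng and G. L. Cohen, On the conjecture of Jeśmanowicz concerning Pythagorean triples, *Bull. Austral. Math. Soc.* 57 (1998), 515–524.

[F] M. Fried, The field of definition of function fields and a problem in the reducibility of polynomials in two variables, *Illinois J. Math.* 17 (1973), 128–146.

[J] L. Jeśmanowicz, Several remarks on Pythagorean numbers, *Wiadom. Mat.* 1 (1955/56), 196–202.

[Le1] M.-H. Le, A note on Jeśmanowicz' conjecture concerning Pythagorean triples, *Bull. Austral. Math. Soc.* 59 (1999), 477–480.

[Le2] M.-H. Le, An application of Baker's method to the Jeśmanowicz' conjecture on primitive Pythagorean triples, arXiv:1811.00654.

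[LSS] M.-H. Le, R. Scott and R. Styer, A survey on the ternary purely exponential Diophantine equation $a^x+b^y=c^z$, arXiv:1808.06557.

[Lu] W. Lu, On the Pythagorean numbers $4n^2-1$, $4n$ and $4n^2+1$, *Acta Sci. Natur. Univ. Szechuan* 2 (1959), 39–42.

[Ma] E. M. Matveev, An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II, *Izv. Math.* 64 (2000), 1217–1269.

[Mi] T. Miyazaki, A remark on Jeśmanowicz' conjecture for the non-coprimality case, *Acta Math. Sin. (Engl. Ser.)* 31 (2015), 1255–1260.

[R] C. Runge, Über ganzzahlige Lösungen von Gleichungen zwischen zwei Veränderlichen, *J. Reine Angew. Math.* 100 (1887), 425–435.

[W] P. G. Walsh, A quantitative version of Runge's theorem on Diophantine equations, *Acta Arith.* 62 (1992), 157–172.
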